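\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^N}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf A short proof of the large deviation principle for first-order
scalar conservation laws with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

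\noindent\textbf{Abstract}: Dong, Wu, Zhang and Zhang proved a Freidlin--Wentzell large
deviation principle in $L^1([0,T];L^1(\T))$ for scalar conservation laws with small
multiplicative noise. We give a short proof under the same hypotheses, which yields the
principle in the finer topology of $C([0,T];L^1(\T))$. The kinetic equation is tested against
one explicit function, built from the skeleton solution and shifted by the noise. This bounds
the distance to the skeleton by a positive martingale and reduces the theorem to Schilder's.

\section{Introduction}
The subject of this paper is the probability of rare events for a scalar conservation law
under weak random forcing. Fix $T>0$ and a stochastic basis
$(\Omega,\mathcal F,\PP,\{\mathcal F_t\})$ carrying independent Brownian motions $\beta_k$,
$k\ge1$. Let $(e_k)$ be an orthonormal basis of a Hilbert space $U$ and put
$W=\sum_k\beta_ke_k$. On the unit torus $\T$ we study, as $\eps\to0$, the Cauchy problem
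\begin{equation}\label{spde}
du^\eps+\dv A(u^\eps)\,dt=\sqrt\eps\,\Phi(u^\eps)\,dW(t),\qquad u^\eps(0)=u_0\in L^\infty(\T).
\end{equation}

Without noise, this problem is well posed in the class of entropy solutions by the work of
Kruzhkov \cite{Kr}, and Lions, Perthame and Tadmor \cite{LPT} recast the entropy inequalities
as a kinetic equation. Additive noise was treated by Kim \cite{Kim} and by Vallet and Wittbold
\cite{VW}, and multiplicative noise by Feng and Nualart \cite{FN}. Debussche and Vovelle
\cite{DV} proved that \eqref{spde} has a unique kinetic solution in every dimension.

Large deviations for conservation laws were obtained by Mariani \cite{Ma} when noise and
viscosity vanish together, and by Friz and Gess \cite{FG} for transport and affine noise, where
the solution depends continuously on a rough path. The principle for \eqref{spde} with a
general Lipschitz coefficient is due to Dong, Wu, Zhang and Zhang \cite{DWZZ}. They use the
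weak convergence method of Budhiraja and Dupuis \cite{BD}, in the form given by Matoussi,
Sabbagh and Zhang \cite{MSZ}. To show that the skeleton depends continuously on a weakly
converging control, they add viscosity, truncate the flux, prove compactness, and remove both
approximations uniformly in the control. They double the variables for uniqueness of the
skeleton, again for the viscous error, and again for the controlled stochastic equation. The
extensions to fractional conservation laws by Behera and Majee \cite{BM} and to obstacle
problems by Liu and Zhang \cite{LZ} also go through weak convergence and a viscous skeleton
equation. We know of no proof that avoids these steps.

Our aim is to prove the theorem of \cite{DWZZ} directly. Apart from textbook facts we quote
three results: the well-posedness of \eqref{spde}, Kruzhkov's theorem for a deterministic
equation with a prescribed source, and Schilder's theorem. Given these, we need no variational
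representation, controlled stochastic equation, viscous approximation, compact embedding, or
moment bound uniform in $\eps$. The variables are doubled once, in a deterministic computation.
Continuity of the skeleton map is a consequence of the argument and is not proved beforehand.

The strategy is as follows. Write $\Phi(u)\,dW=g(x,u)\cdot dW$, let $v$ solve the skeleton
equation with a deterministic control $h$, and let $Z$ consist of finitely many coordinates of
$\sqrt\eps W-\int_0^\cdot h\,ds$. We want $u^\eps$ to stay close to $v$, with overwhelming
probability, as long as $Z$ is small. To this end we follow a mollified version of
\[
\int_{\T}\big|u^\eps-v-Z\cdot g(x,v)\big|\,dx .
\]
The shift $Z\cdot g(x,v)$ hardly changes the value of this integral, but it changes its
differential in two ways. It cancels the source $g(x,v)\cdot h$ in the drift, and it turns the
noise coefficient $g(x,u^\eps)$ into $g(x,u^\eps)-g(x,v)$. Hence $\|u^\eps-v\|_{L^1}$ lies
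below a positive martingale that starts near zero and has volatility at most a constant times
$\sqrt\eps$ times its own value. Such a martingale is extremely unlikely to reach a fixed
level.

The ingredients have a history. Deducing large deviations from an estimate of this kind is
Azencott's method \cite{Az,Pr}, which has also been used for parabolic equations, see
\cite{CM}. Mollified entropies go back to Kruzhkov \cite{Kr} and Kuznetsov \cite{Ku}, and our
flux estimate is a variant of the one in \cite{DV}. The shift is the first-order term of the
Doss--Sussmann transformation \cite{Do,Su}; for additive noise it corresponds to the change of
unknown in \cite{Kim,VW}. Putting it into the test function is in the spirit of \cite{Ev,LPS}.
The final martingale bound uses the device of \cite[Lemma 5.6.18]{DZ}. What we add is the test
function \eqref{Psi} and the observation that it gives Azencott's estimate for \eqref{spde} in
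one step.

Section 2 contains the hypotheses and the two well-posedness results that we quote. In
Section 3 we prove the large deviation criterion and state the main result. Section 4 treats
the skeleton equation and constructs the test function. Section 5 completes the proof.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and $\langle f,\varphi\rangle$ for the
integral of $f\varphi$ over $\T\times\R$. A dot and $|\cdot|$ denote the inner product and the
norm of $U$ or of $\R^N$. We identify $\R^n$ with the span of $e_1,\dots,e_n$ in $U$, and $P_n$
is the orthogonal projection onto it.

\subsection{Hypotheses}
Throughout, $u_0\in L^\infty(\T)$ is fixed and the hypothesis of \cite{DWZZ} is in force.
\begin{description}
\item[Hypothesis H] The flux $A$ is in $C^2(\R;\R^N)$, and for some $C>0$ and $p_0>1$ its
derivative $a=A'$ satisfies
$|a(\xi)-a(\zeta)|\le C(1+|\xi|^{p_0-1}+|\zeta|^{p_0-1})|\xi-\zeta|$. Moreover
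$\Phi(u)e_k=g_k(\cdot,u)$, where $g=\sum_kg_ke_k:\T\times\R\to U$ satisfies
\[
|g(x,\xi)|^2\le D_0(1+|\xi|^2),\qquad
|g(x,\xi)-g(y,\zeta)|^2\le D_1\big(|x-y|^2+|\xi-\zeta|^2\big).
\]
\end{description}
We fix $L>0$ with $L^2\ge\max(D_0,D_1)$, so that
\begin{equation}\label{lip}
|g(x,\xi)|\le L(1+|\xi|),\qquad |g(x,\xi)-g(y,\zeta)|\le L\big(|x-y|+|\xi-\zeta|\big).
\end{equation}

\subsection{Kinetic solutions}
Following \cite{DV}, a \emph{kinetic measure} is a random finite measure $m\ge0$ on
$[0,T]\times\T\times\R$ such that $\mathbb E\,m(|\xi|\ge R)\to0$ as $R\to\infty$ and
$t\mapsto m(\one_{[0,t]}\varphi)$ is predictable for each bounded continuous $\varphi(x,\xi)$.
Put $f_0=\one_{u_0>\xi}$.

\begin{dfn}[Kinetic solution]
A predictable process $u$ with $\mathbb E\esssup_t\|u(t)\|_p^p<\infty$ for all $1\le p<\infty$
is a kinetic solution of \eqref{spde} if, for some kinetic measure $m$, the function
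$f=\one_{u>\xi}$ satisfies
\[
df+a(\xi)\cdot\nabla_xf\,dt=\sqrt\eps\,\delta_{u=\xi}\,g\cdot dW
+\partial_\xi\Big(m-\frac\eps2|g|^2\delta_{u=\xi}\Big)dt,\qquad f(0)=f_0,
\]
weakly, that is, almost surely against each test function in $C_c^1([0,T)\times\T\times\R)$.
\end{dfn}

\subsection{Global well-posedness}
The first result is taken from the revised version of \cite{DV} (Theorem 24, Corollary 16,
Remark 12 and formula (22)).

\begin{thm}[Debussche--Vovelle]\label{thm-DV}
Equation \eqref{spde} has a unique kinetic solution $u=u^\eps$. It has a representative with
$u(0)=u_0$ whose paths are almost surely continuous in $L^p(\T)$ for every $1\le p<\infty$.
For each $\varphi\in C_c^1(\T\times\R)$, almost surely, for all $t<T$,
\begin{equation}\label{kin}
\begin{aligned}
\langle f(t),\varphi\rangle={}&\langle f_0,\varphi\rangle
+\int_0^t\langle f(s),a\cdot\nabla_x\varphi\rangle\,ds
+\sqrt\eps\int_0^t\int_{\T}(g\varphi)(x,u(s,x))\,dx\cdot dW(s)\\
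&+\frac\eps2\int_0^t\int_{\T}(|g|^2\partial_\xi\varphi)(x,u(s,x))\,dx\,ds
-m(\one_{[0,t]}\partial_\xi\varphi).
\end{aligned}
\end{equation}
\end{thm}

\begin{remark}\label{rem-cut}
Subtracting $\one_{0>\xi}$ from $f$ and $f_0$ does not affect \eqref{kin}, and
\[
\langle\one_{u>\xi}-\one_{0>\xi},\varphi\rangle=\int_{\T}\int_0^{u(x)}\varphi(x,\xi)\,d\xi\,dx .
\]
After this subtraction, \eqref{kin} also holds for smooth $\varphi$ equal to $\sgn\xi$ for
large $|\xi|$. Indeed, apply it to $\varphi_k=\chi(\xi/k)\varphi$, where
$\chi\in C_c^\infty(\R)$ equals $1$ near $0$. As $k\to\infty$, $\varphi_k\to\varphi$ pointwise
and boundedly, $\partial_\xi\varphi_k\to\partial_\xi\varphi$ uniformly, and eventually
$\nabla_x\varphi_k=\nabla_x\varphi$. Since $m$ is finite and $\sup_t\|u(t)\|_2<\infty$, every
term passes to the limit by dominated convergence.
\end{remark}

The second result is Kruzhkov's theorem \cite{Kr} for $\partial_tv+\dv A(v)=F(t,x)$.

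\begin{thm}[Kruzhkov]\label{thm-K}
Let $T'>0$ and let $F$ be measurable with $\int_0^{T'}\|F(t)\|_\infty\,dt<\infty$. There is
exactly one bounded $v=v_F\in C([0,T'];L^1(\T))$ with $v(0)=u_0$ such that, for every convex
$\theta\in C^2(\R)$,
\begin{equation}\label{ent}
\partial_t\theta(v)+\dv\int_0^va(c)\theta'(c)\,dc\le\theta'(v)F
\qquad\text{in }\mathcal D'((0,T')\times\T).
\end{equation}
For two such sources $F,\tilde F$ and all $t\le T'$,
\begin{equation}\label{contr}
\|v_F(t)\|_\infty\le\|u_0\|_\infty+\int_0^t\|F\|_\infty\,ds,\qquad
\|v_F(t)-v_{\tilde F}(t)\|_1\le\int_0^t\|F-\tilde F\|_1\,ds .
\end{equation}
\end{thm}

For sources of this generality on $\R^N$, see \cite[Sections 2 and 3]{EJ} with zero diffusion.
The statement on $\T$ is the case of periodic data: the solution is periodic by uniqueness, and
the $L^1$ bound is the local $L^1$ contraction averaged over a large ball.

\section{Freidlin--Wentzell large deviations and the main result}
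Random variables $Y^\eps$ in a Polish space $(\mathcal E,d)$ satisfy the \emph{large deviation
principle with good rate function} $I:\mathcal E\to[0,\infty]$ if the sets $\{I\le M\}$,
$M<\infty$, are compact and, for all open $O$ and closed $B$,
\[
\liminf_{\eps\to0}\eps\log\PP(Y^\eps\in O)\ge-\inf_OI,\qquad
\limsup_{\eps\to0}\eps\log\PP(Y^\eps\in B)\le-\inf_BI .
\]

Give $\mathcal X=C([0,T];\R)^{\mathbb N}$ the product topology and set
$X^\eps=(\sqrt\eps\beta_k)_{k\ge1}$. For $h\in L^2([0,T];U)$ put
\[
\hat h=\Big(\int_0^\cdot h(s)\cdot e_k\,ds\Big)_{k\ge1}\in\mathcal X,\qquad
J(\hat h)=\frac12\int_0^T|h(s)|^2\,ds,
\]
and let $J=\infty$ at all other points of $\mathcal X$. By Schilder's theorem, $X^\eps$
satisfies the large deviation principle on $\mathcal X$ with good rate function $J$; see
\cite[Theorem 5.2.3]{DZ} for finitely many coordinates and \cite[Theorem 4.6.1]{DZ} for the
passage to the product.

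Suppose that a point $y_h\in\mathcal E$ is given for each $h\in L^2([0,T];U)$. The following
condition is Azencott's \cite{Az}.
\begin{description}
\item[Condition Q] For all $h\in L^2([0,T];U)$ and $r,K>0$ there is an open set
$V=V(h,r,K)\subset\mathcal X$ containing $\hat h$ such that, for all sufficiently small $\eps$,
\[
\PP\big(d(Y^\eps,y_h)\ge r,\ X^\eps\in V\big)\le e^{-K/\eps}.
\]
\end{description}
The criterion is often stated with the further assumption that $\hat h\mapsto y_h$ is
continuous on the level sets of $J$. We include the proof to show that this is automatic.

\begin{thm}\label{thm-Az}
Under Condition Q, $Y^\eps$ satisfies the large deviation principle on $\mathcal E$ with good
rate function $I(y)=\inf\{J(\hat h):y_h=y\}$, where $\inf\emptyset=\infty$.
\end{thm}

\begin{proof}
Let $\Gamma_M$ denote the compact set $\{J\le M\}$.

\emph{Level sets.} Let $\hat h\in\Gamma_M$, $r>0$ and $V=V(h,r,M+1)$. Take any
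$\hat h_1\in V\cap\Gamma_M$ and put $V_1=V(h_1,r,M+1)$. The open set $V\cap V_1$ contains
$\hat h_1$, so Schilder's lower bound gives $\PP(X^\eps\in V\cap V_1)>2e^{-(M+1)/\eps}$ for
small $\eps$. Hence $d(Y^\eps,y_h)<r$ and $d(Y^\eps,y_{h_1})<r$ hold together with positive
probability, and so $d(y_h,y_{h_1})<2r$. Thus $\hat h\mapsto y_h$ is continuous on each
$\Gamma_M$, and $\{I\le M\}=\bigcap_{M'>M}\{y_h:\hat h\in\Gamma_{M'}\}$ is compact.

\emph{Lower bound.} Suppose that $O$ contains the open ball of radius $r$ about $y_h$. Take
$K>J(\hat h)$ and $V=V(h,r,K)$. For small $\eps$ we have
$\PP(Y^\eps\in O)\ge\PP(X^\eps\in V)-e^{-K/\eps}$, so
$\liminf\eps\log\PP(Y^\eps\in O)\ge-J(\hat h)$.

\emph{Upper bound.} Let $B$ be closed and $0<M<\inf_BI$. For $\hat h\in\Gamma_M$ we have
$y_h\notin B$, so an open ball of some radius $r_h>0$ about $y_h$ misses $B$. Finitely many of
the sets $V(h,r_h,M)$, say $j$ of them, cover $\Gamma_M$. If $V$ is their union, then
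$\PP(Y^\eps\in B)\le\PP(X^\eps\notin V)+je^{-M/\eps}$ for small $\eps$. Since $J>M$ on the
closed set $\mathcal X\setminus V$, we get $\limsup\eps\log\PP(Y^\eps\in B)\le-M$.
\end{proof}

\subsection{The main result}
For $h\in L^2([0,T];U)$ the \emph{skeleton equation} is
\begin{equation}\label{skel}
\partial_tu_h+\dv A(u_h)=g(x,u_h)\cdot h(t),\qquad u_h(0)=u_0 .
\end{equation}
Section 4 shows that it has a unique kinetic solution $u_h$, which lies in $C([0,T];L^1(\T))$.

\begin{thm}\label{thm-main}
Under Hypothesis H, for every $u_0\in L^\infty(\T)$, the solutions $u^\eps$ of \eqref{spde}
satisfy the large deviation principle on $C([0,T];L^1(\T))$, and also on $L^1([0,T];L^1(\T))$,
with the good rate function
\[
I(w)=\inf\Big\{\frac12\int_0^T|h(s)|^2\,ds:\ h\in L^2([0,T];U),\ u_h=w\Big\}.
\]
\end{thm}
The assertion on $L^1([0,T];L^1(\T))$ is the main theorem of \cite{DWZZ}.

\section{Skeleton equation}
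Fix $h\in L^2([0,T];U)$ and extend it by zero to $[0,T+1]$.

\subsection{Existence of solutions}
We use the same notion of solution as \cite{DWZZ}.

\begin{dfn}[Kinetic solution]
A function $w$ that lies in $L^\infty([0,T];L^p(\T))$ for all $1\le p<\infty$ is a kinetic
solution of \eqref{skel} if there is a finite measure $m\ge0$ such that $f=\one_{w>\xi}$
satisfies, for all $\varphi\in C_c^1([0,T)\times\T\times\R)$,
\begin{equation}\label{kin-skel}
\int_0^T\langle f,\partial_t\varphi+a\cdot\nabla_x\varphi\rangle\,dt+\langle f_0,\varphi(0)\rangle
+\int_0^T\int_{\T}(g\varphi)(t,x,w(t,x))\cdot h(t)\,dx\,dt=m(\partial_\xi\varphi).
\end{equation}
\end{dfn}

\begin{prp}\label{prp-ex}
There is a bounded $v\in C([0,T+1];L^1(\T))$ with $v(0)=u_0$ that satisfies \eqref{ent} with
$T'=T+1$ and $F=g(\cdot,v)\cdot h$. Its restriction to $[0,T]$ is a kinetic solution of
\eqref{skel}.
\end{prp}

\begin{proof}
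Put $\ell(t)=L\int_0^t|h|\,ds$. Consider the closed set of those $w\in C([0,T+1];L^1(\T))$ with
$1+\|w(t)\|_\infty\le(1+\|u_0\|_\infty)e^{\ell(t)}$ for all $t$. By \eqref{lip} and
\eqref{contr}, the map $w\mapsto v_{g(\cdot,w)\cdot h}$ sends this set into itself, and it is a
contraction with ratio $\frac12$ for the norm $\sup_te^{-2\ell(t)}\|w(t)\|_1$. Let $v$ be its
fixed point.

As in \cite{LPT}, define a distribution on $(0,T)\times\T\times\R$ by
\[
m=\one_{v>\xi}F-\partial_t(v-\xi)^+-\dv_x\big(\one_{v>\xi}(A(v)-A(\xi))\big).
\]
Inequality \eqref{ent} with $\theta(\zeta)=\int(\zeta-\xi)^+\psi(\xi)\,d\xi$, where
$0\le\psi\in C_c^\infty(\R)$, shows that $m$ is a nonnegative measure. With
$\theta(\zeta)=\pm\zeta$ it shows that $v$ is a weak solution, so $m$ vanishes for
$|\xi|>\sup|v|$. The mass of $m$ is
$\frac12\|u_0\|_2^2-\frac12\|v(T)\|_2^2+\int_0^T\int_{\T}vF\,dx\,dt<\infty$. Differentiating in
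$\xi$ gives $(\partial_t+a\cdot\nabla_x)\one_{v>\xi}=F\delta_{v=\xi}+\partial_\xi m$. As
$v(t)\to u_0$ in $L^1(\T)$ when $t\to0$, this yields \eqref{kin-skel}.
\end{proof}

\subsection{A test function built from the skeleton}
Call a smooth function $\Psi(t,x,\xi,z)$ on $[0,T]\times\T\times\R\times[-1,1]^n$
\emph{admissible} if it is convex in $\xi$ and if, for some $R_\Psi>0$, we have
$\partial_\xi\Psi=\sgn\xi$ whenever $|\xi|\ge R_\Psi$. The following expressions will be the
drift, the $U$-valued noise coefficient and the It\^o correction:
\begin{align*}
\cL\Psi&=\partial_t\Psi+\int_0^\xi a(c)\cdot\nabla_x\partial_\xi\Psi(t,x,c,z)\,dc
-h(t)\cdot\nabla_z\Psi,\\
\cS\Psi&=g(x,\xi)\,\partial_\xi\Psi+\nabla_z\Psi,\\
\cQ\Psi&=|g(x,\xi)|^2\partial_\xi^2\Psi+2g(x,\xi)\cdot\nabla_z\partial_\xi\Psi+\Delta_z\Psi .
\end{align*}
If $\Psi$ is admissible, $\Psi-|\xi|$ does not depend on $\xi$ on either half-line
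$\pm\xi\ge R_\Psi$. So each derivative of $\Psi$ of positive order is bounded, and each
derivative of $\partial_\xi\Psi$ of positive order vanishes on these half-lines. Hence, for some
constant $C_\Psi$,
\begin{equation}\label{bdd}
|\cQ\Psi|+|\nabla_z\Psi|+|\nabla_z\cS\Psi|\le C_\Psi,\qquad
|\nabla_z\cL\Psi|\le C_\Psi(1+|h(t)|).
\end{equation}
For a function $\phi(t,x,\xi,z)$ and $w\in L^1(\T)$ we write
\[
[\phi](t,w,z)=\int_{\T}\phi(t,x,w(x),z)\,dx .
\]
The next proposition is the main step of the proof. In it $v$ is the function of
Proposition \ref{prp-ex}, while $w$ is arbitrary and need not solve any equation.

\begin{prp}\label{prp-test}
For every $\kappa>0$ there are $n\ge1$, $\alpha\in(0,1]$, an admissible $\Psi$, and a function
$b\ge0$ with $\int_0^Tb\,dt\le\kappa$, such that for all $t\in[0,T]$, $w\in L^1(\T)$ and
$|z|\le\alpha$,
\begin{align}
\big|[\Psi](t,w,z)-\|w-v(t)\|_1\big|&\le\kappa,\label{P1}\\
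\big|[\cS\Psi](t,w,z)\big|&\le L\big(\|w-v(t)\|_1+\kappa\big),\label{P2}\\
[\cL\Psi](t,w,z)&\le b(t).\label{P3}
\end{align}
\end{prp}

\begin{proof}
It suffices to treat $z=0$. Indeed, if the assertions hold at $z=0$ with $\kappa/2$ in place of
$\kappa$, then by \eqref{bdd} they hold for $|z|\le\alpha$, once $\alpha$ is small and $b$ is
increased by $\alpha C_\Psi(1+|h|)$.

Let $R=\sup|v|$ and $G(s,y)=g(y,v(s,y))$, so that $|G|\le L(1+R)$. Below, $C$ depends only on
$A$, $L$, $R$ and $N$. Let $0<\gamma<\frac12$. Choose a smooth probability density $\rho$ on
$\R\times\T$ with compact support in $(-\gamma,0)\times\{|x|<\gamma\}$ and with
$\|\nabla_x\rho\|_{L^1}\le C/\gamma$. Choose a smooth convex $\eta:\R\to\R$ with $\eta(c)=|c|$
for $|c|\ge\gamma^2$. Then $|c|\le\eta(c)\le|c|+\gamma^2$, $|\eta'|\le1$ and $\int\eta''=2$.
For $n\ge1$ define
\begin{equation}\label{Psi}
\Psi(t,x,\xi,z)=\int_0^{T+1}\!\!\int_{\T}\rho(t-s,x-y)\,
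\eta\big(\xi-v(s,y)-z\cdot G(s,y)\big)\,dy\,ds .
\end{equation}
This function is admissible because $v$ and $G$ are bounded. We show that it has the required
properties when $\gamma$ is small and $n$ is large. From now on $z=0$, and inside double
integrals $\rho=\rho(t-s,x-y)$, $v=v(s,y)$ and $G=G(s,y)$.

\emph{Proof of \eqref{P1}.} By the triangle inequality, the left side of \eqref{P1} is at most
\[
\omega(\gamma):=\gamma^2+\sup\big\{\|v(t+s,\cdot+y)-v(t)\|_1:\
0\le t\le T,\ 0\le s\le\gamma,\ |y|\le\gamma\big\}.
\]
This tends to $0$ with $\gamma$, because $v\in C([0,T+1];L^1(\T))$.

\emph{Proof of \eqref{P2}.} We have
\[
\cS\Psi=\iint\rho\,\eta'(\xi-v)\big(g(x,\xi)-P_nG\big)\,dy\,ds,
\]
and $|g(x,\xi)-G|\le L\big(\gamma+\eta(\xi-v)\big)$ on the support of $\rho$. Thus
$|\cS\Psi|\le L(\gamma+\Psi)+\sup|G-P_nG|$, and
\[
\big|[\cS\Psi](t,w,0)\big|\le L\big(\|w-v(t)\|_1+\omega(\gamma)+\gamma\big)+\sup|G-P_nG| .
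\]
The last term tends to $0$ as $n\to\infty$, since $G$ takes its values in the compact subset
$g(\T\times[-R,R])$ of $U$.

\emph{Proof of \eqref{P3}.} Fix $(t,x,\xi)$. Apply \eqref{ent} with the entropy
$\theta=\eta(\xi-\cdot)$ and the test function $\rho(t-\cdot,x-\cdot)$, which has compact
support in $(0,T+1)\times\T$. This gives
\[
\partial_t\Psi\le\iint\nabla_x\rho\cdot\int_0^va(c)\eta'(\xi-c)\,dc\,dy\,ds
-\iint\rho\,\eta'(\xi-v)\,G\cdot h(s)\,dy\,ds .
\]
Adding the other two terms of $\cL\Psi$, we obtain
\begin{equation}\label{drift}
\cL\Psi\le\iint\nabla_x\rho\cdot q(\xi,v)\,dy\,ds
+\iint\rho\,\eta'(\xi-v)\,G\cdot\big(P_nh(t)-h(s)\big)\,dy\,ds,
\end{equation}
where
\[
q(\xi,\zeta)=\int_0^\xi a(c)\eta'(c-\zeta)\,dc+\int_0^\zeta a(c)\eta'(\xi-c)\,dc .
\]
Now $q(0,0)=0$ and $\partial_\xi\partial_\zeta q=(a(\zeta)-a(\xi))\,\eta''(\xi-\zeta)$. For
$|\zeta|\le R$ it follows that
$\int_\R|\partial_\xi\partial_\zeta q|\,d\xi\le2\gamma^2\max_{|c|\le R+1}|a'(c)|$. Integrating
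over a rectangle gives
\[
|q(\xi,\zeta)-q(\xi,0)-q(0,\zeta)|\le C\gamma^2\qquad\text{for all }\xi\in\R,\ |\zeta|\le R .
\]
Put $\xi=w(x)$ in \eqref{drift} and integrate in $x$. The part $q(w(x),0)$ contributes nothing,
because $\int\nabla_x\rho\,dy=0$ for each $x$. The part $q(0,v(s,y))$ contributes nothing,
because $\int\nabla_x\rho\,dx=0$ for each $y$. The rest of $q$ contributes at most
$C\gamma^2\|\nabla_x\rho\|_{L^1}\le C\gamma$. Hence \eqref{P3} holds with
\[
b(t)=C\gamma+C\iint\rho(t-s,y)\,|P_nh(t)-h(s)|\,dy\,ds .
\]
Finally,
\[
\int_0^Tb\,dt\le CT\gamma+C\int_0^T|P_nh-h|\,dt
+C\sup_{0\le s\le\gamma}\int_0^T|h(t+s)-h(t)|\,dt,
\]
which tends to $0$ as $\gamma\to0$ and $n\to\infty$.
\end{proof}

\subsection{Uniqueness of solutions}
\begin{thm}\label{thm-uniq}
Every kinetic solution of \eqref{skel} equals $v$ almost everywhere on $[0,T]\times\T$.
\end{thm}

\begin{proof}
Let $w$ be a kinetic solution, let $\kappa>0$, and take $\Psi$ from
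Proposition \ref{prp-test}. The argument of Remark \ref{rem-cut} allows us to use
$\varphi=\lambda(t)\,\partial_\xi\Psi(t,x,\xi,0)$ in \eqref{kin-skel}, where
$0\le\lambda\in C_c^1([0,T))$. The terms containing $\Psi(t,x,0,0)$ cancel on integration in
$t$, and $m(\partial_\xi\varphi)\ge0$ by convexity. Letting $\lambda$ approach $\one_{[0,t]}$,
we get for almost every $t$
\[
[\Psi](t,w(t),0)\le[\Psi](0,u_0,0)+\int_0^t[\cL\Psi+h\cdot\cS\Psi](s,w(s),0)\,ds .
\]
By \eqref{P1}--\eqref{P3},
\[
\|w(t)-v(t)\|_1\le3\kappa+L\int_0^t|h(s)|\big(\|w(s)-v(s)\|_1+\kappa\big)\,ds .
\]
Apply Gronwall's lemma and let $\kappa\to0$.
\end{proof}

Thus $u_h$ is well defined and is the restriction of $v$ to $[0,T]$.

\section{Large deviations}
It remains to verify Condition Q. We keep $h$ and $v$ as in Section 4. For $n\ge1$ and
$\alpha\in(0,1]$ put
\[
Z(t)=\sqrt\eps\sum_{k=1}^n\beta_k(t)e_k-\int_0^tP_nh(s)\,ds,\qquad
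\tau=T\wedge\inf\{t:|Z(t)|\ge\alpha\},
\]
and abbreviate $[\phi]_t=[\phi](t,u^\eps(t),Z(t))$ for $t\le\tau$.

\begin{lemma}\label{lem-ito}
If $\Psi$ is admissible, then almost surely, for all $t\le\tau$,
\begin{equation}\label{ito}
[\Psi]_t\le[\Psi]_0+\int_0^t\Big[\cL\Psi+\frac\eps2\cQ\Psi\Big]_s\,ds
+\sqrt\eps\int_0^t[\cS\Psi]_s\cdot dW(s).
\end{equation}
\end{lemma}

\begin{proof}
First let $\phi=\phi(x,\xi)$ be admissible and independent of $(t,z)$. By Remark \ref{rem-cut}
we may take $\varphi=\partial_\xi\phi$ in \eqref{kin}, which gives
\[
d[\phi]_t=\Big[\cL\phi+\frac\eps2\cQ\phi\Big]_t\,dt+\sqrt\eps\,[\cS\phi]_t\cdot dW(t)-d\mu_t,
\qquad \mu_t=m(\one_{[0,t]}\partial_\xi^2\phi).
\]
The process $\mu$ is nondecreasing. All the other terms are continuous on $[0,T]$, so $\mu$ is
continuous and extends continuously to $t=T$. If $\pi(t,z)\ge0$ is smooth, It\^o's product rule
for $\pi(t,Z(t))\,[\phi]_t$ gives \eqref{ito} for the function $\pi\phi$, after we discard the
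term $-\int_0^t\pi\,d\mu\le0$. Hence \eqref{ito} holds for finite sums of such products.

For a general admissible $\Psi$, let
\[
\Psi_j(t,x,\xi,z)=\sum_i\pi_{j,i}(t,z)\,\Psi(t_{j,i},x,\xi,z_{j,i})
\]
be its Bernstein polynomial of degree $j$ in each of the variables
$(t,z)\in[0,T]\times[-1,1]^n$. Here $\pi_{j,i}\ge0$, so \eqref{ito} holds for $\Psi_j$.
Bernstein polynomials of a smooth function converge together with their derivatives, so
$\Psi_j\to\Psi$ in $C^2$ on the compact set where $|\xi|\le R_\Psi$. Outside this set
$\partial_\xi(\Psi_j-\Psi)=0$, because $\sum_i\pi_{j,i}=1$. Therefore $\Psi_j-\Psi$,
$\cS(\Psi_j-\Psi)$, $\cQ(\Psi_j-\Psi)$ and $\cL(\Psi_j-\Psi)/(1+|h|)$ tend to zero uniformly,
and \eqref{ito} passes to the limit.
\end{proof}

\begin{thm}\label{thm-exp}
For all $r,K>0$ there are $n\ge1$ and $\alpha>0$ such that, for all sufficiently small $\eps$,
\[
\PP\Big(\sup_{t\le T}\|u^\eps(t)-u_h(t)\|_1\ge r,\ \ \sup_{t\le T}|Z(t)|<\alpha\Big)
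\le e^{-K/\eps}.
\]
\end{thm}

\begin{proof}
Define $\kappa$ by $5\kappa e^{L^2T/2}=re^{-K}$, and take $n$, $\alpha$ and $\Psi$ from
Proposition \ref{prp-test}. They do not depend on $\eps$. Let $\eps<1$ be so small that
$\eps TC_\Psi\le2\kappa$, and set
\[
M_t=5\kappa+\sqrt\eps\int_0^t\sigma_s\cdot dW(s),\qquad \sigma_s=\one_{s\le\tau}\,[\cS\Psi]_s .
\]
In \eqref{ito} we have $[\Psi]_0\le\kappa$ by \eqref{P1}. The terms with $\cL\Psi$ and
$\cQ\Psi$ contribute at most $\kappa$ each, by \eqref{P3} and \eqref{bdd}. Using \eqref{P1} once
more, we find
\begin{equation}\label{dom}
\|u^\eps(t)-u_h(t)\|_1+\kappa\le[\Psi]_t+2\kappa\le M_t\qquad\text{for }t\le\tau .
\end{equation}
As $M$ is constant after $\tau$, it follows from \eqref{dom} and \eqref{P2} that $M_t\ge\kappa$
and $|\sigma_t|\le LM_t$ on all of $[0,T]$. By It\^o's formula, the drift of $M^{1/\eps}$ is
\[
\frac{1-\eps}{2\eps}\,M_t^{1/\eps-2}\,|\sigma_t|^2\le\frac{L^2}{2\eps}\,M_t^{1/\eps}.
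\]
So $(e^{-L^2t/2}M_t)^{1/\eps}$ is a positive local supermartingale, hence a supermartingale.
Its maximal inequality gives
\[
\PP\Big(\sup_{t\le T}M_t\ge r\Big)\le\Big(\frac{5\kappa e^{L^2T/2}}{r}\Big)^{1/\eps}
=e^{-K/\eps}.
\]
On the event $\sup_{t\le T}|Z(t)|<\alpha$ we have $\tau=T$, and the claim follows from
\eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The event $\sup_{t\le T}|Z(t)|<\alpha$ has the form $\{X^\eps\in V\}$, where $V$ is an open
neighbourhood of $\hat h$ in $\mathcal X$ that does not depend on $\eps$. Thus
Theorem \ref{thm-exp} is Condition Q for $\mathcal E=C([0,T];L^1(\T))$, $Y^\eps=u^\eps$ and
$y_h=u_h$, and Theorem \ref{thm-Az} gives the large deviation principle on this space. The
inclusion into $L^1([0,T];L^1(\T))$ is continuous, so the contraction principle
\cite[Theorem 4.2.1]{DZ} gives it there as well, with the stated good rate function.
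\end{proof}

\begin{remark}
If $h_j\to h$ weakly in $L^2([0,T];U)$, then $\hat h_j\to\hat h$ within a level set of $J$. The
first step in the proof of Theorem \ref{thm-Az} therefore shows that $u_{h_j}\to u_h$ in
$C([0,T];L^1(\T))$. This recovers, uniformly in time, the continuity of the skeleton map proved
in \cite{DWZZ}.
\end{remark}

\end{document}
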